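\documentclass[pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\EE}{\mathsf{E}}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Numerical methods with polylogarithmic cost for strongly interacting\\ one-dimensional spinor gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-dimensional spinor gas with strong contact repulsion separates into noninteracting spinless fermions and a spin chain. Its spin densities, momentum distributions, and exchange coefficients contain integrals over the ordered positions of $N$ particles. The best available methods use $N\times N$ determinants and need of order $N^5$ operations for the one-body density matrix elements at one pair of points. Here, we replace the $N$ occupied orbitals by a small number of coupled channels with complex energies. We prove that all matrix elements at a pair of points are then obtained in $O(\ell^8)$ operations, where $\ell$ grows logarithmically with the size of the cloud, the inverse gap at the Fermi level, and the inverse error. The input consists of solutions of the one-particle Schr\"odinger equation at $O(\ell^3)$ energies. The error bound is explicit and holds for arbitrary confining potentials and all spin states. For a harmonic trap, all exchange coefficients cost $N$ operations and the momentum distribution costs $N^2$ operations, up to powers of $\ln N$, once the spin correlators are known.
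\end{abstract}

\maketitle

\section{Introduction}

Impenetrable particles in one dimension (1D) cannot pass each other, and their positions are distributed like those of spinless noninteracting fermions \cite{Girardeau60}. If they carry a spin, the sequence of spins along the trap is an additional degree of freedom \cite{Deuretzbacher08}. At large but finite repulsion, this sequence is governed by a spin chain whose exchange coefficients depend on the trap \cite{Volosniev14,Deuretzbacher14}. Experiments have probed such gases through their momentum distributions \cite{Pagano14} and through the occupation of the trap levels \cite{Murmann15}.

A comparison with these measurements requires three sets of spatial integrals: the single-particle densities, the one-body density matrix elements, and the exchange coefficients. Loft {\it et al.} computed the exchange coefficients of about 35 particles \cite{Loft16}. Deuretzbacher, Becker, and Santos extracted all three sets from generating determinants by Chebyshev fits with extended precision. They reached $N=20$ for the density matrix elements and $N=60$ for the exchange coefficients \cite{DBS16}. Yang and Pu recognized the matrix elements as Fourier coefficients of anyonic density matrices and treated 60 trapped particles and 201 particles on a ring \cite{Yang17}. P\^a\c{t}u combined determinants of partial overlaps with discrete Fourier transforms for all three sets, removed the need for extended precision, and computed the exchange coefficients of 120 particles \cite{Patu24}. To our knowledge, this is the fastest existing method for general traps.

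All these methods work with the $N$ occupied orbitals. A Fourier transform of $N\times N$ determinants costs $O(N^4)$ operations for the densities at one point and $O(N^5)$ operations for the matrix elements at one pair of points. Better linear algebra can lower these powers, but merely reading the overlap matrix takes of order $N^2$ operations.

Here, we present a method that uses neither the orbitals nor their overlaps. We replace the Fermi step by a rational function and show that the generating function then equals, exactly, a small determinant belonging to a coupled-channel Schr\"odinger equation. We also show that only a small window of particle indices contributes at given positions. As a result, the cost per point is a power of $\ln N$ whenever the size of the cloud and the inverse level spacing, in Fermi units, grow at most like a power of $N$.

Several ingredients come from other fields. Our rational function is of Newman's type \cite{Newman64}, and pole expansions of the Fermi function are common in electronic-structure theory \cite{Lin09}. Determinants with rational symbols or semiseparable kernels are known to reduce to finite determinants \cite{Day75,Gesztesy03}. We perform this reduction by gluing intervals, in the spirit of Refs.~\cite{Gelfand60,BFK92}, and our channel matrices are the unitary rank-one perturbations of Clark \cite{Clark72}. The compressibility of a 1D Fermi sea also underlies Gaussian matrix product states \cite{Fishman15,Schuch19}. Franco-Rubio and Cirac used rational occupation functions for a homogeneous lattice and gave a heuristic estimate of the required number of modes, which scales like our number of channels \cite{Franco22}. The contributions of the present work are the coupled-channel formula for the integrals of a trapped spinor gas, error bounds that require no smoothness of the trap, and the resulting costs.

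Section~\ref{sec-model} defines the integrals, Sec.~\ref{sec-results} states the accuracy and the costs, and Sec.~\ref{sec-methods} describes the method. A summary is given in Sec.~\ref{sec-summary}. The appendixes contain the proofs.

\section{Spin-chain model and its spatial integrals}
\label{sec-model}

\subsection{Spinless fermions in the trap}

We consider $N\geq2$ bosons or fermions of mass $m$ with a spin-independent repulsion $g\delta(z_i-z_j)$, and we restrict ourselves to the ground-state multiplet at large $g$. Except in the formulas for the exchange coefficients, we set $\hbar^2/2m=1$. The one-particle Hamiltonian $h=-d^2/dz^2+V(z)$ acts on the line or between hard walls. We assume that $V$ is piecewise continuous, that $V\geq0$, and that $h$ has discrete levels $E_1<E_2<\dotsb$ with real orbitals $\phi_a$.

The Slater determinant of the lowest $N$ orbitals is $\psi_F$, and its density is $n(z)=\sum_{a\leq N}\phi_a^2(z)$. We define
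\begin{equation}
\mu=\sqrt{E_NE_{N+1}},\qquad k_F=\sqrt{\mu},\qquad \gamma=\frac{E_{N+1}}{E_{N+1}-E_N}.
\end{equation}
Thus, $\gamma$ is the inverse relative gap at the Fermi level.

\subsection{Densities and one-body density matrix elements}

Let $X=(X_1,\dotsc,X_{N-1})$ and $\Psi_z(X)=\sqrt{N}\,\psi_F(z,X)$. For $z\leq z'$, let $i(X)-1$ and $j(X)-1$ be the numbers of coordinates $X_k$ to the left of $z$ and $z'$, respectively. The spin-independent one-body density matrix elements of Ref.~\cite{DBS16} are
\begin{equation}\label{eq-rhoij}
\rho^{(i,j)}(z,z')=\int_{i(X)=i,\;j(X)=j}dX\,\bigl|\Psi_z(X)\Psi_{z'}(X)\bigr| ,
\end{equation}
and $\rho^{(i)}(z)=\rho^{(i,i)}(z,z)$ is the density of the $i$th particle from the left. If the spin chain is in the state $|\chi\rangle$, the density matrix of the spin component $\sigma$ is \cite{DBS16}
\begin{equation}\label{eq-rhosigma}
\rho_\sigma(z,z')=\sum_{i\leq j}(\pm1)^{i+j}\rho^{(i,j)}(z,z')\,\rho_\sigma^{(i,j)},\qquad
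\rho_\sigma^{(i,j)}=\langle\chi|\bigl(|\sigma\rangle_i\langle\sigma|_i\bigr)\hat P_{i,\dotsc,j}|\chi\rangle .
\end{equation}
The upper sign refers to bosons, and $\hat P_{i,\dotsc,j}$ permutes the spins $i,\dotsc,j$ cyclically. Hermiticity gives the values for $z>z'$. The momentum distribution is
\begin{equation}\label{eq-rhok}
\rho_\sigma(k)=\frac1\pi\,\mathrm{Re}\int_{z<z'}dz\,dz'\,e^{\ii k(z-z')}\rho_\sigma(z,z').
\end{equation}

\subsection{Spin-chain Hamiltonian}

To first order in $1/g$, and up to a constant, the spin Hamiltonian is $-\sum_iJ_i(1\pm\hat P_{i,i+1})$. The exchange coefficients are \cite{Volosniev14,Deuretzbacher14}
\begin{equation}\label{eq-Ji}
J_i=\frac{N!\,\hbar^4}{m^2g}\int_{z_1<\dotsb<z_{i-1}<z_{i+1}<\dotsb<z_N}\prod_{j\neq i}dz_j\,
\left|\frac{\partial\psi_F}{\partial z_i}\right|^2_{z_i=z_{i+1}} .
\end{equation}

\section{Accuracy and computational costs}
\label{sec-results}

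We fix an accuracy $0<\varepsilon<1$ and an interval $I=[x_0,x_0+L]$ inside the trap that contains almost the whole cloud,
\begin{equation}
\nu:=N-\int_Idz\,n(z)\leq\varepsilon/6 .
\end{equation}
The costs depend on the trap and on $N$ only through
\begin{equation}
\ell=\ln(2\gamma k_FL/\varepsilon).
\end{equation}
Since $n\leq k_F$ (Appendix~\ref{app-rational}), we have $\ln N\leq\ell$. For a box or a harmonic trap, one may take $\ell=O[\ln(N/\varepsilon)]$.

We count arithmetic operations and treat one-particle data as input, just as the estimate $O(N^5)$ treats the orbitals and their overlaps as input. Our input consists of $E_N$, $E_{N+1}$, and two solutions of $-y''+Vy=Ey$, with their derivatives, at each of $O(\ell^3)$ complex energies. These energies do not depend on $z$ or $z'$, so each solution is obtained once by integrating through the trap. The solutions are trigonometric functions for a box and parabolic cylinder functions for a harmonic trap.

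Our main result is the following. {\it For every trap of Sec.~\ref{sec-model} and all $x_0<z<z'\leq x_0+L$, the method of Sec.~\ref{sec-methods} returns numbers $\rho_{\rm num}^{(i,j)}$, of which only $O(\ell^2)$ are nonzero, such that}
\begin{equation}\label{eq-main}
\sum_{i\leq j}\bigl|\rho_{\rm num}^{(i,j)}-\rho^{(i,j)}(z,z')\bigr|\leq\varepsilon k_F .
\end{equation}
{\it It uses $O(\ell^8)$ operations. All densities $\rho^{(i)}(z)$ at one point are obtained with the same summed error in $O(\ell^7)$ operations. The implied constants are universal.}

Since $|\rho_\sigma^{(i,j)}|\leq1$, Eq.~(\ref{eq-main}) also bounds the error of $\rho_\sigma(z,z')$ for every spin state, any number of components, and both statistics. The spinless Tonks-Girardeau gas is included, for which the standard method needs $O(N^3)$ operations per pair of points \cite{Pezer07}.

For the harmonic trap, we also control the remaining integrations (Appendix~\ref{app-harmonic}). Let the required absolute error of $gJ_i$ and $\rho_\sigma(k)$ be $N^{-c}$ in oscillator units, with any fixed $c>0$. {\it Then all $J_i$ are obtained in $O(N\ln^8N)$ operations. Given the spin correlators $\rho_\sigma^{(i,j)}$, the distribution $\rho_\sigma(k)$ is obtained at $O(N)$ momenta $k=O(k_F)$ in $O(N^2\ln^{10}N)$ operations.} Up to logarithms, these costs equal the number of exchange coefficients and the number of spin correlators, respectively. On the same grid, the Fourier methods of Refs.~\cite{Yang17,Patu24} need of order $N^7$ operations for the density matrix elements.

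\begin{table}[h]
\caption{Parameters that guarantee Eq.~(\ref{eq-main}) with $\varepsilon=10^{-4}$ for $V=z^2$ and $L=4\sqrt N$. The method evaluates $M^2$ determinants of dimension $3r+1$ with $r=sd$, compared with $N^2$ determinants of dimension $N$. The entries follow from Eqs.~(\ref{eq-d})--(\ref{eq-s}) and are not measured running times.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$N$ & $d$ & $s$ & $M$ & $3r+1$ & $M^2(3r+1)^3$ & $N^5$\\ \hline
$10^2$ & 6 & 12 & 59 & 217 & $3.6\times10^{10}$ & $10^{10}$\\
$10^3$ & 7 & 14 & 63 & 295 & $1.0\times10^{11}$ & $10^{15}$\\
$10^4$ & 9 & 14 & 67 & 379 & $2.4\times10^{11}$ & $10^{20}$\\
$10^6$ & 12 & 18 & 73 & 649 & $1.5\times10^{12}$ & $10^{30}$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} shows the size of the constants. The two operation counts cross between $N=10^2$ and $10^3$, and the new one grows slowly beyond that point.

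The scope of these statements is limited in three ways. They concern the spatial integrals, so the spin correlators must still be found by other means. The advantage is lost if the gap $E_{N+1}-E_N$ is exponentially small in $N$, as can happen in a double well. Finally, the results are analytical, and we report no implementation.

\section{Numerical methods}
\label{sec-methods}

The method has three integer parameters $d$, $w$, and $s$. We choose the smallest positive values, with $s$ even, that satisfy
\begin{align}
d&\geq2+\log_4\gamma, \label{eq-d}\\
\frac{3w^2}{12d+4w}&\geq\ln\frac{18}{\varepsilon}, \label{eq-w}\\
9^{s-1}&\geq3\,(4+18k_FL)\max(M/\varepsilon,N),\qquad M:=2w+5. \label{eq-s}
\end{align}
Each of them is $O(\ell)$. The number of channels will be $r=sd=O(\ell^2)$, and $M$ will be the length of the Fourier transforms.

\subsection{Generating function}

The ground state $\psi_F$ has a fixed sign in each ordered sector. The product $\Psi_z\Psi_{z'}$ in Eq.~(\ref{eq-rhoij}) therefore has the sign $(-1)^{j-i}$. For $|u|=|v|=1$, it follows that
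\begin{equation}\label{eq-gen}
\sum_{i\leq j}(-1)^{j-i}\rho^{(i,j)}(z,z')\,u^{i-1}v^{j-1}=\int dX\,\Psi_z(X)\Psi_{z'}(X)\prod_k\tau(X_k),
\end{equation}
where $\tau(x)$ equals $uv$ for $x<z$, $v$ for $z<x<z'$, and $1$ for $x>z'$.

For occupation numbers $0\leq f_a\leq1$, we define
\begin{equation}\label{eq-F}
F=\tilde\phi(z)^T\adj(S)\,\tilde\phi(z'),\qquad \tilde\phi_a=\sqrt{f_a}\,\phi_a,\qquad
S_{ab}=\delta_{ab}+\int dx\,(\tau-1)\tilde\phi_a\tilde\phi_b .
\end{equation}
Here, $\adj S=S^{-1}\det S$ is the adjugate, which extends continuously to singular $S$. Let $f_a^0=1$ for $a\leq N$ and $f_a^0=0$ otherwise. Expanding the two Slater determinants in Eq.~(\ref{eq-gen}) along their first rows and integrating the minors shows that this equation equals $F$ at $f=f^0$. Formulas of this type are well known \cite{Pezer07,Atas17,Yang17,Patu24}.

We now make two approximations. First, we set $\tau=1$ for $x<x_0$, where there are almost no particles. Second, we smooth the Fermi step $f^0$.

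\subsection{Rational Fermi function}

We take $f_a=f(E_a)$ with
\begin{equation}\label{eq-f}
f(E)=\frac{1}{1+b(E/\mu)},\qquad
b(\xi)=\prod_{j=0}^{d-1}\left(\frac{\xi-\zeta_j}{1-\zeta_j\xi}\right)^{s},\qquad
\zeta_j=\frac{4^j-1}{4^j+1}.
\end{equation}
The resulting error is (see Appendix~\ref{app-smoothing} for the proof)
\begin{equation}\label{eq-smoothing}
\bigl|F[f]-F[f^0]\bigr|\leq9^{1-s}(4+18k_FL)\,k_F,\qquad
\bigl|\det S[f]-\det S[f^0]\bigr|\leq6\cdot9^{1-s}k_FL .
\end{equation}

The equation $b(\xi)=-1$ has $r$ simple roots $\xi_1,\dotsc,\xi_r$ on the unit circle. We define the matrix $\Xi=\mathrm{diag}(\xi_k)$ and two vectors $q$ and $p$ by
\begin{equation}\label{eq-q}
q_k=\Biggl(s\sum_{j=0}^{d-1}\frac{1-\zeta_j^2}{|\xi_k-\zeta_j|^2}\Biggr)^{-1/2},\qquad p=-\mu\,\Xi q .
\end{equation}
To each phase factor $t$ we assign the $r\times r$ energy matrix
\begin{equation}\label{eq-Et}
\EE_t=\mu\bigl[1+(t-1)qq^T\bigr]\Xi=\EE_1-(t-1)\,qp^T .
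\end{equation}
We show in Appendix~\ref{app-rational} that
\begin{equation}\label{eq-poles}
f(E)=p^T(E-\EE_1)^{-1}q
\end{equation}
and that $\EE_t/\mu$ is unitary. Its eigenvalues solve $b(\xi)=-t$, and none of them is real if $t\neq-1$. The eigenvalues of $\EE_t$ are the complex energies mentioned in Sec.~\ref{sec-results}. The matrices $\EE_t/\mu$ depend only on $s$, $d$, and $t$, and they are diagonalized once in advance.

\subsection{Coupled-channel determinant}

Let $x_0<x_1<\dotsb<x_\kappa$ be cut points, with $\tau=t_\alpha\neq-1$ on the segment $(x_{\alpha-1},x_\alpha)$. Outside the cuts, $\tau$ takes the values $t_0=t_{\kappa+1}=1$. We will need $\kappa=1$ and $\kappa=2$. By Eqs.~(\ref{eq-Et}) and~(\ref{eq-poles}), the operator $(\tau-1)f(h)$ is related to the $r$-channel Schr\"odinger equation $hY=\EE_{\tau(x)}Y$. On each segment, a fixed unitary rotation decouples the channels, so that only the matching conditions at the cuts remain.

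For nonreal $E$, let $y_-(x)$ and $y_+(x)$ solve $-y''+Vy=Ey$ with the left and right boundary conditions of the trap, respectively. That is, they vanish at a wall or are square integrable at infinity. We define
\begin{equation}
D(x,x')=\frac{y_+(x)y_-(x')-y_-(x)y_+(x')}{y_+y_-'-y_-y_+'} ,
\end{equation}
where the denominator is the constant Wronskian. For $1\leq\alpha\leq\kappa$, we evaluate
\begin{equation}
D_\alpha(E)=D,\qquad B_\alpha^-(E)=-\partial_xD/D,\qquad B_\alpha^+(E)=\partial_{x'}D/D
\end{equation}
at $(x,x')=(x_{\alpha-1},x_\alpha)$. For the two outer regions, we set $B_0^+=y_-'(x_0)/y_-(x_0)$ and $B_{\kappa+1}^-=-y_+'(x_\kappa)/y_+(x_\kappa)$. No denominator vanishes, since a self-adjoint problem has no nonreal eigenvalue.

The matching conditions are collected in a block-tridiagonal matrix $\Lambda$ with block indices $0,\dotsc,\kappa$,
\begin{equation}\label{eq-Lambda}
\Lambda_{\alpha\alpha}=B_\alpha^+(\EE_{t_\alpha})+B_{\alpha+1}^-(\EE_{t_{\alpha+1}}),\qquad
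\Lambda_{\alpha-1,\alpha}=\Lambda_{\alpha,\alpha-1}=-D_\alpha(\EE_{t_\alpha})^{-1}.
\end{equation}
Let $\Lambda_0$ be the same matrix with all $t_\alpha=1$. For $z=x_\alpha$ and $z'=x_\beta$, we obtain the exact identities (see Appendix~\ref{app-channels} for the derivation)
\begin{equation}\label{eq-channels}
F[f]=C\,p^T(\adj\Lambda)_{\alpha\beta}\,q,\qquad \det S[f]=C\det\Lambda,\qquad
C=\frac{1}{\det\Lambda_0}\prod_{\alpha'=1}^{\kappa}\frac{\det D_{\alpha'}(\EE_{t_{\alpha'}})}{\det D_{\alpha'}(\EE_1)} .
\end{equation}
The number $p^T(\adj\Lambda)_{\alpha\beta}q$ is, up to a sign, the determinant of $\Lambda$ bordered by one row and one column. Evaluating Eq.~(\ref{eq-channels}) thus takes $O(r^3)=O(\ell^6)$ operations. It involves $y_\pm$ and $y_\pm'$ only at the cuts.

\subsection{One-body density matrix elements}

We first determine which particles are close to $z$. We take $\kappa=1$, $x_1=z$, and $t_1=e^{\ii/N}$, and we let $i_0$ be the integer nearest to $N\arg\det S[f]$. The same calculation at $z'$ gives $j_0$.

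Next, we take $\kappa=2$, $x_1=z$, $x_2=z'$, $t_1=uv$, and $t_2=v$, and we compute
\begin{equation}\label{eq-dft}
\rho_{\rm num}^{(i,j)}=\frac{(-1)^{j-i}}{M^2}\sum_{u^M=1}\;\sum_{v^M=1}u^{1-i}v^{1-j}\,F[f]
\end{equation}
for those $1\leq i\leq j\leq N$ that lie in the window $|i-i_0|\leq w+2$, $|j-j_0|\leq w+2$. All other elements are set to zero. Since $M$ is odd, the excluded value $t=-1$ never occurs.

The calculation uses $M+1$ values of $t$ and hence $(M+1)r=O(\ell^3)$ energies. It takes $O(M^2r^3+M^4)=O(\ell^8)$ operations. The error bound~(\ref{eq-main}) is proved in Appendix~\ref{app-window}. Appendix~\ref{app-sensitivity} shows that it suffices to know $C$ and the entries of $\Lambda/k_F$ to $O(\ell)$ significant digits and decimal places, respectively.

\subsection{Single-particle densities}

For $z=z'$, one segment is enough. With $\kappa=1$, $x_1=z$, and $t_1=u$, we compute
\begin{equation}
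\rho_{\rm num}^{(i)}=\frac1M\sum_{u^M=1}u^{1-i}F[f],\qquad |i-i_0|\leq w+2 .
\end{equation}
This takes $O(Mr^3)=O(\ell^7)$ operations.

\subsection{Exchange coefficients}

The exchange coefficients require no further determinants. Let $V$ be continuously differentiable on the line, with $\int|V'|n<\infty$. Then (see Appendix~\ref{app-Ji})
\begin{equation}\label{eq-force}
J_i=-\frac{\hbar^2}{mg}\sum_{j=1}^i\int dz\,V'(z)\rho^{(j)}(z).
\end{equation}
A hard wall at the left end $z_w$ adds $(\hbar^4/2m^2g)\sum_{a\leq N}\phi_a'(z_w)^2$ to every $J_i$. Equation~(\ref{eq-force}) says that the force of the trap on the first $i$ particles is balanced by their contact with particle $i+1$. For a harmonic trap, it reduces to the relation between exchange coefficients and mean positions given by Yang and Pu \cite{Yang16,Yang17}.

Each quadrature node contributes to at most $M$ of the $N$ integrals in Eq.~(\ref{eq-force}). A rule with $Q$ nodes, followed by one cumulative sum, therefore gives all $J_i$ in $O(Q\ell^7+N)$ operations.

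\section{Summary}
\label{sec-summary}

We expressed the spatial integrals of a strongly interacting 1D spinor gas through determinants of dimension $O(\ell^2)$, which are built from one-particle solutions at complex energies. This lowers the cost of the one-body density matrix elements from $O(N^5)$ to $O(\ell^8)$ operations per pair of points. The error bound depends on the trap only through $k_FL$ and $\gamma$, and it holds for every spin state. For a harmonic trap, the exchange coefficients follow at nearly linear cost and the momentum distribution at nearly quadratic cost. Up to logarithms, the spatial part of that problem is then no more expensive than listing the couplings and correlators of the spin chain.

\appendix

\section{Rational Fermi function}
\label{app-rational}

Let $\xi_*=\sqrt{E_N/E_{N+1}}$. Then $0<E_a/\mu\leq\xi_*$ for $a\leq N$, and $0<\mu/E_a\leq\xi_*$ for $a>N$. For $\xi=\tanh x\in[0,\xi_*]$, the $j$th fraction in Eq.~(\ref{eq-f}) equals $\tanh(x-j\ln2)$. Moreover,
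\begin{equation}
e^{2x}\leq\frac{1+\xi_*}{1-\xi_*}=\gamma(1+\xi_*)^2\leq4^{d-1}.
\end{equation}
Hence, $x$ lies between two consecutive zeros $j\ln2$ and $(j+1)\ln2$. Since $\ln\tanh$ is concave, the product of the corresponding two fractions has modulus at most $\tanh^2(\frac12\ln2)=1/9$. Every fraction has modulus at most one, and the one with $j=0$ equals $\xi$. Therefore, $0\leq b(\xi)\leq\min(1/9,\xi)^s$.

We set $\delta=9^{1-s}$ and $\omega_a=2\mu/(E_a+\mu)$. We have $\omega_a\geq1$ for $a\leq N$ and $\omega_a\geq\mu/E_a$ for $a>N$. Using $b(1/\xi)=1/b(\xi)$, we obtain $0\leq f_a\leq1$ and
\begin{equation}\label{eq-fbounds}
|f_a-f_a^0|\leq9^{-s},\qquad |f_a-f_a^0|\leq\delta\omega_a,\qquad \max(f_a,f_a^0)\leq\omega_a .
\end{equation}

Any wave function $\varphi$ of finite energy satisfies $|\varphi(x)|^2\leq\|\varphi\|\,\|\varphi'\|\leq\langle\varphi|h+\mu|\varphi\rangle/(2k_F)$, because $V\geq0$. Applying this to the partial sums of $\sum_a\phi_a(x)\phi_a/(E_a+\mu)$ gives
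\begin{equation}\label{eq-local}
\sum_{a=1}^\infty\omega_a\phi_a^2(x)\leq k_F\qquad\text{for all }x.
\end{equation}
In particular, $n(x)\leq k_F$ and $\|\tilde\phi(x)\|^2\leq k_F$. Since $\tau-1$ is supported in $I$, the operator $S-1$ has finite trace norm. The infinite determinant and adjugate in Eq.~(\ref{eq-F}) are thus limits of their finite sections \cite{Simon05}.

We turn to the poles. The rational function $b$ has degree $r$. On the unit circle, $|b|=1$ and
\begin{equation}\label{eq-phase}
\frac{d\arg b}{d\arg\xi}=\frac{\xi b'(\xi)}{b(\xi)}=s\sum_j\frac{1-\zeta_j^2}{|\xi-\zeta_j|^2}>0 .
\end{equation}
The phase winds $r$ times, so $b(\xi)=-t$ has $r$ simple roots on the circle and no others. As $s$ is even, $b(\pm1)=1$, and the roots are nonreal for $t\neq-1$.

Equation~(\ref{eq-phase}) gives $b'(\xi_k)=-1/(\xi_kq_k^2)$. Since $b(\infty)=\infty$, the partial-fraction expansion is
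\begin{equation}
\frac{1}{1+b(\xi)}=\sum_{k=1}^r\frac{q_k^2\xi_k}{\xi_k-\xi},
\end{equation}
which is Eq.~(\ref{eq-poles}). At $\xi=0$, it gives $\|q\|=1$, so that $\EE_t/\mu$ is a product of two unitary matrices. Finally,
\begin{equation}
\frac{\det(E-\EE_t)}{\det(E-\EE_1)}=1+(t-1)f(E)=\frac{b(E/\mu)+t}{b(E/\mu)+1},
\end{equation}
which identifies the eigenvalues of $\EE_t$.

\section{Error of the smoothed Fermi step}
\label{app-smoothing}

This appendix proves Eq.~(\ref{eq-smoothing}). We use two facts about the singular values $s_1\geq s_2\geq\dotsb$ of matrices. One is $s_k(A+B)\leq\|A\|+s_k(B)$. The other is that $\|\adj A\|$ is the product of all singular values of $A$ except the smallest.

We keep finitely many orbitals and change their occupations from $f_a^0$ to $f(E_a)$ one at a time. Along this path, $0\leq f_a\leq\min(1,\omega_a)$, and hence $\|\tilde\phi\|^2\leq k_F$. Also, $S=(1-f)+\sqrt f\,\tau\sqrt f$ with $|\tau|=1$. The Cauchy-Schwarz inequality gives $\|S\|\leq1$ and thus $\|\adj S\|\leq1$.

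We write $F=-k_F\det A$ with
\begin{equation}
A=\begin{pmatrix}S&\tilde\phi(z')/\sqrt{k_F}\\ \tilde\phi(z)^T/\sqrt{k_F}&0\end{pmatrix}.
\end{equation}
Let $A_a$ be this matrix without row and column $a$. It has the same form as $A$, so $|\det A_a|\leq1$. Its border has rank at most two and norm at most one. At most two singular values of $A_a$ therefore exceed one, and none exceeds two. It follows that $\|\adj A_a\|\leq4$.

Row and column $a$ of $A$ carry a factor $\sqrt{f_a}$ off the diagonal. Expanding along them gives
\begin{equation}
\det A=\bigl[1+f_a\langle\phi_a|\tau-1|\phi_a\rangle\bigr]\det A_a-f_a\,c_1^T\adj(A_a)\,c_2 ,
\end{equation}
where the vectors $c_1$ and $c_2$ do not depend on $f_a$. Let $I_a=\int_I\phi_a^2$. Then $|\langle\phi_a|\tau-1|\phi_a\rangle|\leq2I_a$, and Bessel's inequality gives
\begin{equation}
\|c_1\|^2\leq4I_a+\phi_a^2(z')/k_F,\qquad \|c_2\|^2\leq4I_a+\phi_a^2(z)/k_F .
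\end{equation}
We conclude that
\begin{equation}
|\partial F/\partial f_a|\leq18k_FI_a+2\phi_a^2(z)+2\phi_a^2(z').
\end{equation}
The same expansion without the border gives $|\partial\det S/\partial f_a|\leq6I_a$. We multiply these bounds by $\delta\omega_a$ and sum over $a$ with the help of Eq.~(\ref{eq-local}), which also implies $\sum_a\omega_aI_a\leq k_FL$. The result is Eq.~(\ref{eq-smoothing}), uniformly in the number of orbitals kept.

\section{Coupled-channel determinant}
\label{app-channels}

We now derive Eq.~(\ref{eq-channels}). We use that Fredholm determinants are multiplicative and that $\det(1+AB)=\det(1+BA)$ when both products have finite trace norm \cite{Simon05}. On wave functions with $r$ components, we define
\begin{equation}
G_0=(h-\EE_1)^{-1},\qquad W=\EE_1-\EE_{\tau(x)}=\Delta\,qp^T,\qquad \Delta=\tau-1 .
\end{equation}
Equation~(\ref{eq-poles}) reads $f(h)=p^TG_0q$. Therefore,
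\begin{equation}\label{eq-detS}
\det S=\det[1+\Delta f(h)]=\det(1+WG_0).
\end{equation}
The required trace-norm property of $WG_0$ follows from the decomposition below.

{\it Matching conditions.} For a continuous, piecewise smooth function $Y$, let $j(Y)$ be the vector of kinks, $j_\alpha=Y'(x_\alpha-0)-Y'(x_\alpha+0)$. A scalar solution on segment $\alpha$ with end values $y_{\alpha-1}$ and $y_\alpha$ is $y(x)=[y_{\alpha-1}D(x,x_\alpha)+y_\alpha D(x_{\alpha-1},x)]/D_\alpha$. It obeys
\begin{equation}
-y'(x_{\alpha-1})=B_\alpha^-y_{\alpha-1}-y_\alpha/D_\alpha,\qquad
y'(x_\alpha)=B_\alpha^+y_\alpha-y_{\alpha-1}/D_\alpha .
\end{equation}
Let $Y$ solve $(h-\EE_{\tau(x)})Y=0$ away from the cuts, satisfy the boundary conditions of the trap, and take the values $\mathbf y$ at the cuts. Diagonalizing $\EE_{t_\alpha}$ on each segment shows that $j(Y)=\Lambda\mathbf y$. For $\tau=1$, we denote this solution by $\Gamma\mathbf y$, so that $j(\Gamma\mathbf y)=\Lambda_0\mathbf y$. The matrix $\Lambda_0$ is invertible, because $h$ has no nonreal eigenvalue.

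{\it Decoupling of the segments.} Let $G_D$ be the resolvent $G_0$ with additional hard walls at all cuts. Two integrations by parts on each piece give $j(G_D\varphi)=-\Gamma^T\varphi$, where the transpose includes no complex conjugation. Since $G_0\varphi$ has no kinks,
\begin{equation}\label{eq-krein}
G_0=G_D+\Gamma\Lambda_0^{-1}\Gamma^T .
\end{equation}

Let $e_1<e_2<\dotsb$ be the hard-wall levels of segment $\alpha$. They grow quadratically, so $WG_D$ has finite trace norm. In the corresponding eigenbasis, $1+WG_D$ consists of the blocks $(e_a-\EE_{t_\alpha})(e_a-\EE_1)^{-1}$, which are invertible. The entire function $D_\alpha(E)$ has order $1/2$ and simple zeros $e_a$, so that $D_\alpha(E)/D_\alpha(E')=\prod_a(e_a-E)/(e_a-E')$ \cite{Poeschel87}. Hence,
\begin{equation}\label{eq-detD}
\det(1+WG_D)=\prod_{\alpha=1}^\kappa\frac{\det D_\alpha(\EE_{t_\alpha})}{\det D_\alpha(\EE_1)} .
\end{equation}

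{\it Gluing.} The solution $Y$ satisfies $Y=\Gamma\mathbf y-G_DWY$. Thus, $WY=(1+WG_D)^{-1}W\Gamma\mathbf y$, and taking kinks gives
\begin{equation}
\Lambda=\Lambda_0+\Gamma^T(1+WG_D)^{-1}W\Gamma .
\end{equation}
Together with Eq.~(\ref{eq-krein}), this yields
\begin{equation}
\frac{\det(1+WG_0)}{\det(1+WG_D)}=\det\bigl[1+\Lambda_0^{-1}\Gamma^T(1+WG_D)^{-1}W\Gamma\bigr]=\frac{\det\Lambda}{\det\Lambda_0}.
\end{equation}
Equations~(\ref{eq-detS}) and~(\ref{eq-detD}) now give $\det S=C\det\Lambda$.

{\it Adjugate.} Suppose that $\det S\neq0$. Then $G=(h-\EE_{\tau(x)})^{-1}=G_0(1+WG_0)^{-1}$ exists. Its kernel $G(x,x_\beta)$ solves the homogeneous equation with a unit kink at $x_\beta$, so $G(x_\alpha,x_\beta)=(\Lambda^{-1})_{\alpha\beta}$. On the other hand,
\begin{equation}
p^TGq=f(h)[1+\Delta f(h)]^{-1}=\sqrt f\,S^{-1}\sqrt f .
\end{equation}
Both sides have continuous kernels, and the one on the right is $\tilde\phi(x)^TS^{-1}\tilde\phi(x')$. Evaluating at the cuts and multiplying by $\det S=C\det\Lambda$ gives the formula for $F$. Finally, $\det S$ is an entire function of the $t_\alpha$ and equals one at $t_\alpha=1$. It is therefore nonzero on a dense set of phases, and the formula extends by continuity.

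\section{One-body density matrix elements}
\label{app-window}

Here, we complete the proof of Eq.~(\ref{eq-main}). Let $\Pi$ project onto the lowest $N$ orbitals, let $\theta$ project onto $x<z$, and let $\bar N=\mathrm{Tr}\,\theta\Pi$.

{\it Number fluctuations.} We first bound the singular values of $\theta\Pi(1-\theta)$ by rational approximation, a device familiar from Ref.~\cite{Beckermann17}. For $x<x'$, the kernel of $(h-E)^{-1}$ is proportional to $y_-(x)y_+(x')$. By Eq.~(\ref{eq-poles}), $\theta f(h)(1-\theta)$ therefore has rank at most $sd$. By Eq.~(\ref{eq-fbounds}), $\|f(h)-\Pi\|\leq9^{-s}$. Both statements hold for every even $s$. Hence, for each $s=2,4,\dotsc$, at most $sd$ singular values of $\theta\Pi(1-\theta)$ exceed $9^{-s}$. None exceeds $1/2$, since this operator equals $\theta(\Pi-\frac12)(1-\theta)$. Its Hilbert-Schmidt norm thus obeys
\begin{equation}
\|\theta\Pi(1-\theta)\|_2^2\leq2d\left(\tfrac14+9^{-4}+9^{-8}+\dotsb\right)<0.501\,d .
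\end{equation}

We rotate the occupied orbitals so that only one of them, $\varphi$, is nonzero at $z$. This shows that $\Psi_z/\sqrt{n(z)}$ is the normalized Slater determinant with projector $\Pi_z=\Pi-|\varphi\rangle\langle\varphi|$. In this state, $i(X)-1$ has the generating function $\det[1+(u-1)\Pi_z\theta\Pi_z]$. It is therefore distributed as a sum of independent variables with values 0 and 1 \cite{Hough06}. The mean of $i(X)$ lies in $[\bar N,\bar N+1]$. Since $\|\theta\varphi\|\,\|(1-\theta)\varphi\|\leq1/2$ and $d\geq3$, its variance is
\begin{equation}
\|\theta\Pi_z(1-\theta)\|_2^2\leq\bigl(\sqrt{0.501\,d}+\tfrac12\bigr)^2\leq d .
\end{equation}
By Bernstein's inequality \cite{Boucheron13}, such a sum deviates from its mean by more than $w$ with probability at most $2\exp[-w^2/(2d+2w/3)]$.

{\it Position of the window.} Let $Z$ be the number of particles in $(x_0,z)$ in the state $\psi_F$. Its mean $\bar Z\in[0,N]$ differs from $\bar N$ by at most $\nu\leq1/6$, and its variance is at most $N/4$. For $t_1=e^{\ii/N}$, we have $\det S[f^0]=\langle e^{\ii Z/N}\rangle$. Taylor's formula and Eqs.~(\ref{eq-s}) and~(\ref{eq-smoothing}) give
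\begin{equation}
\bigl|e^{-\ii\bar Z/N}\det S[f]-1\bigr|\leq\frac1{8N}+\frac1{9N}<\frac1{4N}.
\end{equation}
Thus, $|N\arg\det S[f]-\bar Z|<0.26$, and after rounding $|i_0-\bar N|<1$. An index with $|i-i_0|>w+2$ is therefore more than $w$ away from the mean of $i(X)$. The same holds for $j(X)$ in the state $\Psi_{z'}$. By the Cauchy-Schwarz inequality and $n\leq k_F$, the sum $T$ of all $\rho^{(i,j)}$ outside the window satisfies
\begin{equation}
T\leq2\sqrt2\,k_F\exp\left(-\frac{3w^2}{12d+4w}\right)\leq\frac{\varepsilon k_F}{6}.
\end{equation}

{\it Total error.} The transform~(\ref{eq-dft}) adds up all coefficients of the generating function whose indices agree modulo $M$. There are three contributions to the summed error.

First, the elements outside the window are omitted, and they are also folded into the window. This contributes at most $2T\leq\varepsilon k_F/3$.

Second, setting $\tau=1$ for $x<x_0$ changes the exponents of $u$ and $v$ only for configurations with a particle to the left of $x_0$. Since $\Pi_z\leq\Pi$ and $\Pi_{z'}\leq\Pi$, these have probability at most $\nu$ in both normalized states. Their weight in Eq.~(\ref{eq-rhoij}) is at most $k_F\nu$. Moving this weight between coefficients contributes at most $2k_F\nu\leq\varepsilon k_F/3$.

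Third, we replace $f^0$ by $f$. By Parseval's identity, the errors of the $M^2$ Fourier coefficients have Euclidean norm at most $\max_{u,v}|F[f]-F[f^0]|$. The sum of their moduli is at most $M$ times larger. By Eqs.~(\ref{eq-s}) and~(\ref{eq-smoothing}), this contributes at most $\varepsilon k_F/3$.

Adding the three contributions proves Eq.~(\ref{eq-main}). The same argument with a single index proves the bound for the densities.

\section{Sensitivity to errors of the input}
\label{app-sensitivity}

Since $|F|\leq k_F$ and $|\det S|\leq1$, a relative error of $C$ is not amplified. To treat an error $Z$ of the matrix $\Lambda$, we study the polynomial $\mathcal D(Z)=C\det(\Lambda+Z)$ for $\kappa\leq2$.

Let $\eta=\min_k|\sin(\frac12\arg\xi_k)|$. The right-hand side of Eq.~(\ref{eq-phase}) is at most $s\sum_j4^j\leq s4^d/3$. Since $b(1)=1$ and $4^d\leq64\gamma$, we obtain $1/\eta\leq22s\gamma$. For $E\geq0$, we have $|E-\mu\xi_k|\geq\eta(E+\mu)$. If $R$ denotes evaluation at the cuts, Eq.~(\ref{eq-local}) therefore gives
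\begin{equation}
\|RG_0R^T\|\leq\frac{3}{2\eta k_F},\qquad \|RG_0\|^2=\|G_0R^T\|^2\leq\frac{3}{2\eta^2k_F^3}.
\end{equation}

Assume first that $\det S\neq0$. The resolvent of Appendix~\ref{app-channels} can be written as
\begin{equation}
G=G_0-G_0q\bigl(\Delta-\Delta\sqrt f\,S^{-1}\sqrt f\,\Delta\bigr)p^TG_0 .
\end{equation}
Hence, $\Lambda^{-1}=RGR^T=K_0+K_1S^{-1}K_2$ with $K_1=RG_0q\Delta\sqrt f$ and $K_2=\sqrt f\Delta p^TG_0R^T$. Using $\|p\|=k_F^2$ and $|\Delta|\leq2$, we find that $\|K_0\|$ and $\|K_1\|\,\|K_2\|$ are at most $6/(\eta^2k_F)$. It follows that
\begin{equation}
\mathcal D(Z)=\det S\,\det(1+Z\Lambda^{-1})=\det(1+ZK_0)\,\det\bigl[S+K_2(1+ZK_0)^{-1}ZK_1\bigr].
\end{equation}
The last expression remains valid at $\det S=0$ by continuity.

Since $\|S\|\leq1$, we have $|\det(S+A)|\leq e^{\|A\|_1}$, where $\|\cdot\|_1$ is the trace norm. Thus, $|\mathcal D(Z)|\leq e^{3/2}$ for $\|Z\|_1\leq\eta^2k_F/12$. The function $F$ is the derivative of $\mathcal D$ in a rank-one direction of norm $k_F^2$. For $\|Z\|_1\leq\eta^2k_F/48$, Cauchy's estimate then bounds the changes of $\det S$ and $F/k_F$ by
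\begin{equation}
\text{const}\times(s\gamma)^4\,\|Z\|_1/k_F .
\end{equation}
The amplification factor is $e^{O(\ell)}$, so $O(\ell)$ decimal places of $\Lambda/k_F$ suffice for an additional error $O(\varepsilon k_F)$ in Eq.~(\ref{eq-main}).

\section{Exchange coefficients}
\label{app-Ji}

Equation~(\ref{eq-force}) follows from an identity of Rellich's type \cite{Rellich40}. The function $\psi=\sqrt{N!}\,\psi_F$ is normalized on the sector $z_1<\dotsb<z_N$ and vanishes on its boundary. Let $U=\sum_jV(z_j)-\sum_{a\leq N}E_a$, and let $\mathbf e$ be the vector whose first $i$ components are one and whose other components are zero. The Schr\"odinger equation $(\hbar^2/2m)\nabla^2\psi=U\psi$ implies
\begin{equation}
\nabla\cdot\left\{\frac{\hbar^2}{2m}\Bigl[|\nabla\psi|^2\mathbf e-2(\mathbf e\cdot\nabla\psi)\nabla\psi\Bigr]+U\psi^2\mathbf e\right\}=\sum_{j\leq i}V'(z_j)\,\psi^2 .
\end{equation}
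We integrate over the sector. The field in braces is integrable because the energy is finite, so there is no contribution from infinity. On the boundary, $\nabla\psi$ is parallel to the outward normal $\mathbf n$, and the flux density is $-(\hbar^2/2m)|\nabla\psi|^2\,\mathbf e\cdot\mathbf n$.

Among the faces $z_j=z_{j+1}$, only the one with $j=i$ has $\mathbf e\cdot\mathbf n\neq0$. There, $\mathbf e\cdot\mathbf n\,dS=\prod_{j\neq i}dz_j$ and $|\nabla\psi|^2=2(\partial\psi/\partial z_i)^2$. By Eq.~(\ref{eq-Ji}), the flux equals $-mgJ_i/\hbar^2$, which proves Eq.~(\ref{eq-force}). A left wall adds the face $z_1=z_w$, with $\mathbf e\cdot\mathbf n=-1$ and flux $(\hbar^2/2m)\sum_{a\leq N}\phi_a'(z_w)^2$.

As a check, take two particles in a harmonic trap with $\hbar=m=\omega=1$. Direct integration gives $gJ_1=\sqrt{2/\pi}$ and $\int dz\,z\rho^{(1)}(z)=-\sqrt{2/\pi}$, in agreement with Eq.~(\ref{eq-force}).

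\section{Integration in a harmonic trap}
\label{app-harmonic}

For $V=z^2$, we have $E_a=2a-1$, $\gamma=N+\frac12$, and $k_F^2<2N$. Mehler's formula, $\sum_ae^{-E_a}\phi_a^2(z)=(2\pi\sinh2)^{-1/2}e^{-z^2\tanh1}$, gives $n(z)\leq e^{2N-3z^2/4}$. Hence, $n(z)\leq e^{-z^2/4}$ outside $I=[-2\sqrt N,2\sqrt N]$. Since $|\rho_\sigma(z,z')|\leq\sqrt{n(z)n(z')}$, restricting Eqs.~(\ref{eq-rhok}) and~(\ref{eq-force}) to $I$ causes an error that is exponentially small in $N$. We choose $\varepsilon=N^{-c-2}$. Then $\ell=O(\ln N)$, and the errors~(\ref{eq-main}) contribute $O(N^{-c-1/2})$ to both integrals.

It remains to bound the quadrature error. We choose $K=O(\sqrt N)$ with $K\geq3\sqrt N$ and $K\geq|k|$ for all requested momenta. We divide $I$ into $O(N)$ equal panels of length at most $1/(2K)$, and we surround the center of each panel by a complex disk of radius $1/K$.

The vector $\phi=(\phi_1,\dotsc,\phi_N)$ is entire and obeys $\|\phi''\|\leq K^2\|\phi\|$ in these disks. On the real axis, $\|\phi\|^2\leq K$. Taylor's formula with a real step $1/K$ therefore gives $\|\phi'\|\leq\frac52K^{3/2}$ at the centers, and Gronwall's inequality gives $\|\phi\|^2=O(K)$ in the disks.

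The exact generating function~(\ref{eq-gen}) is $\phi(z)^T\adj(S)\phi(z')$ with
\begin{equation}
S=1+(uv-v)\int_{-\infty}^zdx\,\phi\phi^T+(v-1)\int_{-\infty}^{z'}dx\,\phi\phi^T ,
\end{equation}
and it is entire in $z$ and $z'$. At an ordered pair of centers, $\|S\|\leq1$. Within the two disks, $S$ changes by $O(1)$ in trace norm, so that $\|\adj S\|=O(1)$. The generating function, and with it the continuation of each Fourier coefficient $\rho^{(i,j)}$, is therefore $O(K)$ in the disks.

Both integrands are thus analytic, and bounded by a power of $N$, in a neighborhood of each panel whose size is a fixed multiple of the panel length. For such functions, the error of Gauss-Legendre quadrature decreases geometrically with the number of nodes \cite{Trefethen13}. Hence, $O(\ln N)$ nodes per panel and variable suffice. The triangles $z<z'$ on the diagonal are first mapped to squares by a polynomial substitution.

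There are $Q=O(N\ln N)$ nodes for Eq.~(\ref{eq-force}) and $O(Q^2)$ pairs of nodes for Eq.~(\ref{eq-rhok}). The costs are $O(Q\ell^7)=O(N\ln^8N)$ and $O(Q^2\ell^8)=O(N^2\ln^{10}N)$. Since the panels are equal, $z-z'$ takes only $O(N\ln^2N)$ different values. After collecting terms with the same difference, the sums for $O(N)$ momenta require only $O(N^2\ln^2N)$ further operations.

\end{document}
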